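\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mer}{\mathrm{Mer}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rig}{\operatorname{rig}}
\newcommand{\Area}{\operatorname{Area}}
\title{Hypergeometric solutions for rigid linear $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks
\begin{document}
\maketitle
\renewcommand{\labelenumi}{\rm (\arabic{enumi})}
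\begin{abstract}
We prove that all solutions of a linear $q$-difference equation with rational coefficients are finite sums of convergent chain integrals of $q$-Pochhammer symbols if and only if every irreducible factor of the equation is rigid. The order, the Newton polygon and the values of the parameters are arbitrary. We also expand these solutions in convergent multiple $q$-hypergeometric series.

Key words: rigid $q$-difference equation, $q$-hypergeometric integral, Katz's theory, point configuration.

2020 Mathematics Subject Classification Numbers: 33D60, 33D70, 39A13.
\end{abstract}

\section{Introduction}\label{secintro}

The Gauss hypergeometric equation is determined by its Riemann scheme, and it is solved by Euler's integral. Katz \cite{Ka} showed that these two properties belong together. Every irreducible rigid Fuchsian equation is obtained from one of rank one by additions and middle convolutions, and a middle convolution acts on solutions as an Euler transform. Deligne and Arinkin \cite{Ari} extended the reduction to equations with irregular singularities.

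We turn to $q$-difference equations. Throughout, $0<|q|<1$ and
\begin{align*}
Tf(x)=f(qx),\quad (a)_\infty=\prod_{n\ge0}(1-aq^n),\quad (a)_n=\frac{(a)_\infty}{(aq^n)_\infty},\quad \theta(x)=(x)_\infty(q/x)_\infty .
\end{align*}
Thus $\theta(qx)=\theta(1/x)=-\theta(x)/x$. A $q$-analog of the Riemann-Papperitz equation was introduced by Hatano, Matsunawa, Sato and Takemura \cite{HMST}. Fujii and Nobukawa \cite{FN} wrote it as $\mathcal{E}_3f=0$, where
\begin{align}\label{E3}
\mathcal{E}_{3}=[&x^{3}(B-AT)(B-AqT)-x^{2}(e_{1}(a)-qe_{1}(b)T)(B-AT)\notag\\
&+x(e_{2}(a)-qe_{2}(b)T)(1-T)-e_{3}(a)B^{-1}(1-q^{-1}T)(1-T)]T^{-1}.
\end{align}
Here the $e_i$ are the elementary symmetric polynomials, and the nonzero parameters satisfy $a_1a_2a_3A=q^2b_1b_2b_3B$. They showed that this equation is determined by its configuration of characteristic roots. For $B/A\notin q^{\Z}$ they proved that it is solved by the Jackson integrals
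\begin{align}\label{FNint}
\int_{\tau_1}^{\tau_2}\frac{(Axt)_\infty}{(Bxt)_\infty}\prod_{i=1}^3\frac{(a_it)_\infty}{(b_it)_\infty}\,d_qt,\qquad \tau_1,\tau_2\in\Bigl\{\frac q{a_1},\frac q{a_2},\frac q{a_3},\frac q{Ax}\Bigr\},
\end{align}
and by a second family of the same kind. They also obtained ${}_8W_7$ series solutions, and asked for a $q$-analog of Katz's theory that would explain such formulas \cite[Section 5, (3)]{FN}.

Linear relations among the integrals (\ref{FNint}) are given in \cite{FN2}, and an extension of higher rank in \cite{No}. The $q$-middle convolution of Sakai and Yamaguchi \cite{SY} was realized by Jackson integrals, under inequalities on the exponents, by Arai and Takemura \cite{AT1,AT2}. Arai \cite{Ara} iterated it for the generalized $q$-hypergeometric equation. Adachi and Nobukawa \cite{AN} treated confluent equations of second order by a $q$-middle Laplace transform. The closest general results are due to Rains. He identified rigid difference equations with $(-2)$-curves on noncommutative rational surfaces and reduced them by a Weyl group, which acts through formal integral transforms \cite{R2}. For rigid symmetric elliptic difference equations he constructed integral solutions \cite{R1}.

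Our aim is to determine exactly which linear $q$-difference equations are solved by the following $q$-hypergeometric integrals. Let $\U$ be the multiplicative group of functions generated by the nonzero constants, $x$, and all $(cx)_\infty$ and $(c/x)_\infty$ with $c\in\C^*$. A \emph{chain integral of length $r\geq0$} is a function
\begin{align}\label{chain}
u_0(x)\oint\cdots\oint\theta(xt_1)u_1(t_1)\,\theta(t_1t_2)u_2(t_2)\cdots\theta(t_{r-1}t_r)u_r(t_r)\,\frac{dt_1}{t_1}\cdots\frac{dt_r}{t_r},
\end{align}
where $u_i\in\U$ and $t_i$ runs over a circle $|t_i|=\rho_i$ containing no pole of $u_i$. The integrand is a finite product of $q$-Pochhammer symbols, their inverses and a monomial. The domain is compact, so the integral converges for all $x\in\C^*$.

To an irreducible operator we attach a lattice polygon $P$, with a list of multiplicities $m$ on each side (Definition \ref{defconf}). For a rectangle this refines the configuration of \cite{FN}, where simple and double points have $m=1$ and $m=2$. The operator is \emph{rigid} if
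\begin{align*}
\rig=\sum m^2-2\Area(P)>0 .
\end{align*}
This expresses the absence of accessory parameters (Proposition \ref{propunique}).

\begin{mainthm}[Theorems \ref{thmint} and \ref{thmfuchs}]\label{main1}
Let $L$ be a nonzero linear $q$-difference operator with coefficients in $\C(x)$. The following are equivalent.
\begin{enumerate}
\item Every irreducible factor of $L$ over $\C(x)$ is rigid.
\item Every solution of $Lf=0$ that is meromorphic on $\C^*$ is a finite sum of chain integrals.
\end{enumerate}
If $L$ is irreducible, it is enough to require {\rm(2)} for one nonzero solution. If $L$ is irreducible and rigid of order $N$, with rectangular Newton polygon, then lengths $r\le 2N-2$ suffice.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thmser}]\label{main2}
Under condition {\rm(1)}, every meromorphic solution is a finite sum of functions
\begin{align}\label{series}
u(x)\sum_{n\in\Z_{\ge0}^s,\ Cn=v}x^{n_1-n_2}\prod_{l=1}^s\frac{q^{\varepsilon_l\binom{n_l}{2}}c_l^{n_l}}{(q)_{n_l}}.
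\end{align}
Here $u\in\U$, $c_l\in\C^*$, $\varepsilon_l\in\{0,1\}$, $C$ is an integer matrix and $v$ is an integer vector. Each series converges absolutely for all $x\in\C^*$.
\end{mainthm}

The series (\ref{series}) are multiple Jackson integrals (Remark \ref{remjackson}). The operator $\mathcal{E}_3$ satisfies (1) for all values of its parameters (Proposition \ref{propE3}). Thus the existence of integral and series solutions passes from the single equation of \cite{FN} to all rigid equations, Fuchsian or not. No resonance is excluded, the whole solution space is obtained, and rigidity is also necessary. We do not claim a closed formula for the functions $u_i$ in general, and for $\mathcal{E}_3$ itself (\ref{FNint}) is shorter than the expression produced here.

Several ingredients have known models. The index is that of Katz, in the spirit of its $q$-analogs in \cite{SY,RS}. The description of singularities by formal solutions and by two lattices is close to \cite{PR,HC} and to the work of Kontsevich and Soibelman on quantum tori. The theta kernel is that of the $q$-Borel transform (cf.\ \cite{RSZ}). The reduction in Theorem \ref{thmkatz} is closely related to Rains's algorithm, and its commutative counterpart appears in \cite{CFP}. We prove it by an elementary argument on polygons, because we need a version that uses only two specific operations.

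The paper is arranged as follows. In section \ref{seceq}, we define the configuration and reduce rigid equations to a trivial one. In section \ref{secint}, we construct the integral solutions and prove the converse. In section \ref{secser}, we derive the series solutions. In section \ref{secsum}, we summarize and list some open questions.

\section{Rigid $q$-difference equations}\label{seceq}
In this section, we first define the configuration of an irreducible equation. Next we compute how it changes under gauge transformations. Finally we prove the reduction theorem.

\subsection{Linear $q$-difference equation}
Let $\D=\C\langle x^{\pm1},T^{\pm1}\rangle$ with $Tx=qxT$, and let $\Mer$ be the field of meromorphic functions on $\C^*$. We use two standard facts.
\begin{itemize}
\item The ring $\D$ is a Noetherian domain. A finitely generated left $\D$-module has finite length if and only if each element is killed by a nonzero operator (see \cite{Sa}). Finitely many elements are then killed by a common nonzero operator.
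\item Every system $Y(qx)=A(x)Y(x)$ with $A\in GL_N(\C(x))$ has a solution $Y\in GL_N(\Mer)$ \cite{Pr}.
\end{itemize}
The letters $M$ and $S$ denote $\D$-modules of finite length. We put $M(x)=\C(x)\otimes_{\C[x^{\pm1}]}M$. Its dimension is the \emph{rank} of $M$, and $M$ is \emph{torsion} if the rank is $0$. A \emph{solution} of $M$ is a $\D$-homomorphism $M\to\Mer$. Solutions depend only on $M(x)$.

A simple torsion module is isomorphic to some $\D/\D(x-c)$. Any other simple module $M$ embeds in $M(x)$, which is irreducible. Conversely, an irreducible $q$-difference module over $\C(x)$ contains exactly one simple $\D$-submodule, since any two nonzero submodules span it and therefore meet. In this way the irreducible factors of $L$ over $\C(x)$ correspond to the non-torsion composition factors of $\D/\D L$.

The Newton polygon of $\sum a_{ij}x^iT^j$ is the convex hull of the points $(i,j)$ with $a_{ij}\ne0$. We write $(\xi,\eta)$ for the coordinates in this plane.

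\begin{defn}
A \emph{frame} is a pair $F=(X,Y)$ of monomials $cx^iT^j$ whose exponent vectors have determinant $1$. Then $YX=qXY$. We write $M_F$ for $M$ with $x,T$ acting as $X,Y$, and call $M\mapsto M_F$ a \emph{change of frame}.
\end{defn}

For $c\in\C^*$, let $\mathcal{F}_c$ be the space of sequences $(f_n)_{n\in\Z}$ in $\C((z))$, with
\begin{align*}
(xf)_n=cq^ne^zf_n,\qquad (Tf)_n=f_{n+1}.
\end{align*}
These are formal germs along the orbit $cq^{\Z}$. Let $\G_c$ be the quotient by the sequences in $\C[[z]]$. Let $\G_c^+$ (resp.\ $\G_c^-$) consist of the elements of $\G_c$ that vanish for $n\ll0$ (resp.\ $n\gg0$). We put
\begin{align*}
W_c^\pm(M)=\Hom_\D(M,\G_c^\pm),\qquad m^\pm_{c,k}=\dim(\ker z^k/\ker z^{k-1})\quad(k\ge1),
\end{align*}
where the kernels are taken in $W_c^\pm(M)$.

\begin{lemm}\label{lemker}
Let $L=\sum_{j=0}^NP_j(x)T^j$ with $P_0P_N\neq0$. Then $\dim W_c^+(\D/\D L)$ (resp.\ $\dim W_c^-(\D/\D L)$) is the number of roots of $P_N$ (resp.\ $P_0$) in $cq^\Z$, counted with multiplicity.
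\end{lemm}
\begin{proof}
We solve $(Lf)_n=0$ successively for $f_{n+N}$ (resp.\ $f_n$). Multiplication by a nonzero power series is surjective on $\C((z))/\C[[z]]$, and the dimension of its kernel is the order of the series.
\end{proof}

Let $M$ be simple and $e\in\Z^2$ primitive. Choose a frame $F$ whose first monomial has exponent $e$. The nonzero numbers $m^+_{c,k}$ of $M_F$, for $c\in\C^*/q^\Z$ and $k\geq 1$, are the \emph{multiplicities in the direction $e$}. We denote their sum by $\ell(e)$.

They do not depend on $F$. Indeed, two choices differ by $(X,Y)\to(bX,aX^kY)$. The constant $b$ relabels the orbits, and the change of $Y$ is undone by multiplying $f_n$ by units $w_n$ with $w_{n+1}=a(cq^ne^z)^kw_n$.

We call $(1,0)$ the top direction and $(-1,0)$ the bottom direction. The bottom multiplicities are the $m^-_{c,k}$ of $M$, as one sees by reversing $n$ and $z$. We call $e=(e_1,e_2)$ a left direction if $e_2>0$ and a right direction if $e_2<0$.

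For a left direction, $x$ has negative degree in $Y$, so it shifts the support of a sequence towards $n=+\infty$. Hence the field $\C((x))$ acts on the corresponding space $\G_c^+$. For a right direction, $\C((x^{-1}))$ acts.

\begin{lemm}\label{lempoly}
Let $M$ be simple of rank $N$. The vectors $\ell(e)e$ form the clockwise boundary of a convex lattice polygon, possibly a segment, of height $N$. If $M(x)\simeq(\D/\D L)(x)$, the left and right sides of this polygon are those of the Newton polygon of $L$, and their multiplicities can be computed from $\D/\D L$.
\end{lemm}
\begin{proof}
As $M$ is a quotient of $\D/\D L'$ for some $L'\ne0$, there are only finitely many multiplicities. In a left or right direction $\G_c^+$ is a $\C(x)$-vector space, so the multiplicities depend only on $M(x)$. An operator $L$ as in the statement exists: take an annihilator of least order of a generator of $M$. By Lemma \ref{lemker}, $\ell(e)$ is then the lattice length of the side of the Newton polygon of $L$ in the direction $e$. So the left sides and the right sides both have total height $N$. Using this in two frames gives $\sum\ell(e)e=0$.
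\end{proof}

\begin{defn}\label{defconf}
The polygon $P(M)$ of Lemma \ref{lempoly}, with the multiplicities on its sides, is the \emph{configuration} of the simple module $M$. We put
\begin{align*}
\rig(M)=\sum m^2-2\Area(P(M)),
\end{align*}
where $m$ runs over the multiplicities in all directions. We say that $M$ is \emph{rigid} if $\rig(M)>0$. An irreducible operator is rigid if the corresponding simple module is.
\end{defn}

The index does not depend on the frame. The module $\D/\D(x-c)$ has a unit segment as its polygon, with multiplicity $1$ on top and on the bottom, so its index is $2$.

\begin{lemm}\label{lemdiv}
Let $M$ be simple of rank $N\ge1$, and let $V=\Hom_\D(M,\mathcal{F}_c)$. Let $\Lambda^\pm\subset V$ consist of the maps whose image in $\G_c$ lies in $\G_c^\pm$. There are a $\C[[z]]$-basis $v_1,\dots,v_N$ of $\Lambda^-$ and integers $d_i$ such that the $z^{-d_i}v_i$ form a basis of $\Lambda^+$. Moreover,
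\begin{align}\label{eqdiv}
W_c^\pm(M)\simeq\Lambda^\pm/(\Lambda^+\cap\Lambda^-),\qquad m^\pm_{c,k}=\#\{i\mid \pm d_i\ge k\}.
\end{align}
\end{lemm}
\begin{proof}
Put $R=\C[x^{\pm1}]$. Taking the component $n=0$ gives
\begin{align*}
V=\Hom_R(M,\C((z))),\qquad \Hom_\D(M,\G_c)=\Hom_R(M,\C((z))/\C[[z]]).
\end{align*}
So $V$ has dimension $N$ over $\C((z))$. The matrix of $T$ in a basis of $M(x)$ is regular and invertible at $cq^n$ for large $|n|$. Therefore $\Lambda^+$ is defined by regularity of the values on this basis at one fixed $n\ll0$, and $\Lambda^-$ likewise at one $n\gg0$. Both are lattices in $V$, and the $d_i$ are their elementary divisors.

The $R$-module $M$ is torsion-free, hence flat, and $\C[[z]]$ is the $\C$-dual of the $R$-module $\C((z))/\C[[z]]$. Hence $\operatorname{Ext}^1_R(M,\C[[z]])=0$, and $V\to\Hom_\D(M,\G_c)$ is surjective. Its kernel lies in $\Lambda^+\cap\Lambda^-$. Conversely, an element of $\Lambda^+\cap\Lambda^-$ maps $M$ to finitely supported elements of $\G_c$. These are torsion, so the map is zero, because $M$ is simple and not torsion. This proves (\ref{eqdiv}).
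\end{proof}

We now compare Definition \ref{defconf} with the configurations of \cite{FN}. Following \cite{MY}, we say that $L=\sum_{j=0}^NP_j(x)T^j$ has an \emph{$m$-fold point} at $c$ on its top side if
\begin{align}\label{mfold}
P_{N-i}(cq^n)=0\qquad(0\le i\le n<m).
\end{align}
For the other sides we use a frame. The case $m=2$ is the double point of \cite{FN}.

Suppose that $P_N$ has only $m$ roots in $cq^\Z$. By (\ref{mfold}), there is a solution in $\G_c^+$ with simple poles, with $f_n=0$ for $n<N$, and with arbitrary residues of $f_N,\dots,f_{N+m-1}$. By Lemma \ref{lemker} these are all the solutions. So $z$ acts as zero, and the orbit carries the single multiplicity $m$.

\begin{prop}\label{propunique}
Let $\D/\D L$ be simple, and let the Newton polygon $P$ of $L$ be two-dimensional. Suppose that the roots on each side are grouped into $m$-fold points, $m\geq1$, lying in distinct orbits. If the conditions {\rm(\ref{mfold})} determine $L$ up to a constant among the operators supported in $P$, then $L$ is rigid.
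\end{prop}
\begin{proof}
Let $\beta=\sum m$ be the number of lattice points on the boundary of $P$. By Pick's formula there are $\Area(P)+\beta/2+1$ coefficients, and they are subject to $\sum m(m+1)/2$ linear conditions. The $\beta$ conditions with $i=0$ involve only the $\beta$ boundary coefficients and have a nonzero solution, so they are dependent. The space of operators therefore has dimension at least $2-\rig/2$. If this dimension is $1$, then $\rig\ge2$.
\end{proof}

\subsection{Gauge transformations}
The group $\U$ contains all nonzero rational functions and all $\theta(cx)$. It therefore contains all nonzero pseudo-constants, that is, elliptic functions on $\C^*/q^\Z$. Every nonzero rational function is of the form $u(qx)/u(x)$ with $u\in\U$. Hence $\U$ is the set of all nonzero meromorphic solutions of first order equations. For example, $\theta(x)/\theta(q^\lambda x)$ plays the role of $x^\lambda$.

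For $u\in\U$, let $M(x)^u$ be $M(x)$ with $T$ replaced by $(u(qx)/u(x))T$. Its solutions are those of $M$ multiplied by $u$. If $M$ is simple and not torsion, the simple submodule of $M(x)^u$ is the \emph{twist} of $M$ by $u$. Twisting by $u^{-1}$ undoes it.

\begin{lemm}\label{lemmut}
Let $M$ be simple of rank $N\ge1$, place $P(M)$ in the strip $0\le\eta\le N$, and put $m=m^-_{c,1}\ge0$. The twist by $(x/c)_\infty$ has the following effect.
\begin{enumerate}
\item All $d_i$ at $c$ increase by $1$. The bottom multiplicity $m$ disappears, a top multiplicity $N-m$ appears, and the other horizontal multiplicities remain.
\item The left boundary stays fixed, and the right boundary moves horizontally by $\eta-m$. Both keep their multiplicities.
\end{enumerate}
The same holds for $1/(x/c)_\infty$, with the $d_i$ decreasing by $1$, top and bottom exchanged, and $\eta$ replaced by $N-\eta$. Every twist preserves $\rig$.
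\end{lemm}
\begin{proof}
The function $(x/c)_\infty$ has simple zeros at $cq^n$ for $n\le0$, and no other zeros or poles. Multiplication by it replaces the pair $(\Lambda^+,\Lambda^-)$ at $c$ by $(z^{-1}\Lambda^+,\Lambda^-)$, and does not affect other orbits. So (1) follows from (\ref{eqdiv}).

As $(x/c)_\infty$ is a unit of $\C[[x]]$, it acts invertibly on $\G^+$ in every left direction, commuting with $z$. The left data are thus unchanged. For the right directions we write $(x/c)_\infty=\theta(x/c)/(qc/x)_\infty$. The denominator is a unit of $\C[[x^{-1}]]$ and has no effect. The numerator replaces $T$ by $-cx^{-1}T$, which shears $\xi$ to $\xi+\eta$. Since the bottom side becomes shorter by $m$, we get (2). The inverse function is treated in the same way.

Twice the area changes by $N^2-2mN=(N-m)^2-m^2$, and so does the sum of the squared multiplicities. A general twist is a composite of the above twists and a change of frame $T\to ax^kT$.
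\end{proof}

We call the twists of Lemma \ref{lemmut} \emph{mutations}. In a suitable frame they apply to any side. Since $m^\pm_{c,1}\ge m^\pm_{c,2}\ge\cdots$, the largest multiplicity on a side can always be removed by a mutation.

Every simple module of rank one is a twist of $\C[x^{\pm1}]$, which is torsion in the frame $(T^{-1},x)$. So all simple modules of rank at most one are rigid.

\begin{prop}\label{propE3}
For all values of the parameters, every irreducible factor of $\mathcal{E}_3$ is rigid.
\end{prop}
\begin{proof}
Factors of order one are rigid, so let $\mathcal{E}_3$ be irreducible, with simple module $M$. By (\ref{E3}), the left side has a double point with roots $T=1,q$, and the right side has one with roots $T=B/A,B/(Aq)$. So $P(M)$ is a rectangle of height $2$, with multiplicity $2$ on both vertical sides.

The natural map $\Lambda^+\to W_c^+(\D/\D\mathcal{E}_3)$ has its kernel inside $\Lambda^+\cap\Lambda^-$. By (\ref{eqdiv}) and Lemma \ref{lemker}, the width $w$ of $P(M)$ is at most $3$. Hence $\rig(M)\ge 8+2w-4w\ge2$.
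\end{proof}

\subsection{Reduction of rigid equations}
Consider the class of all modules obtained from a given simple module by changes of frame and twists. In this subsection we suppose that no member of the class is torsion, and we let $N\ge1$ be the least rank in the class. By Lemma \ref{lempoly}, the polygon of every member has lattice width at least $N$ in every direction.

Take a member of rank $N$, with polygon $P$ in the strip $0\le\eta\le N$. For a non-horizontal side $i$ we use the following notation.
\begin{itemize}
\item The side lies on the line $\xi=\lambda_i(\eta)$.
\item The slope of $\lambda_i$ is $\sigma_i$, and its denominator is $r_i\ge1$.
\item The largest multiplicity on the side is $m_i$.
\end{itemize}
The height of the side is at least $r_im_i$, so $r_im_i\le N$. For a left side $i$ and a right side $j$, we say that the pair $(i,j)$ is \emph{good at $\eta$} if
\begin{align*}
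\lambda_j(\eta)-\lambda_i(\eta)\ge m_i/r_i+m_j/r_j .
\end{align*}

\begin{lemm}\label{lemgood}
\begin{enumerate}
\item If $\sigma_i=\sigma_j$, then $(i,j)$ is good at every $\eta$.
\item Let $i$ lie on the line $\xi=0$. Let $\eta_R$ be the height of a rightmost point of $P$, and put $\mu=\max(m_i,m_j)$. Then $(i,j)$ is good at $\eta$ in each of the following cases:
\begin{align*}
&\sigma_j>0,\ \ \eta\ge\min(\eta_R,\mu);&& 0<\sigma_j\le1,\ \ \eta\ge m_j;\\
&\sigma_j<0,\ \ \eta\le\max(\eta_R,N-\mu);&& -1\le\sigma_j<0,\ \ \eta\le N-m_j.
\end{align*}
\item If $r_i,r_j\ge2$, then $(i,j)$ is good at $N/2$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Let $w=r_i(\lambda_j-\lambda_i)$, which is the rank in a frame where $i$ and $j$ are horizontal. We must show $m_i+m_j\le w$. If $m_i$ and $m_j$ belong to the same orbit, this follows from (\ref{eqdiv}). Otherwise we remove both by mutations. This changes the lengths of the sides $i$ and $j$ by $w-m_i-m_j$ and keeps all other sides. The new height in the original frame is $N+r_i(w-m_i-m_j)$, and it is at least $N$.

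(2) We remove $m_i$ by a mutation. Up to a shear, this keeps the lower boundary of $P$ and raises the upper boundary by $\xi-m_i$. Up to another shear, it keeps the upper boundary and lowers the lower one by $\xi-m_i$. Both resulting polygons have height at least $N$. Hence
\begin{align}\label{reach}
\max_P(\xi+\eta-N)\ge m_i,\qquad \max_P(\xi-\eta)\ge m_i .
\end{align}
The reflection $\eta\to N-\eta$ exchanges these inequalities, so it suffices to treat $\sigma_j>0$. Let $\xi-\eta$ attain its maximum on $P$ at $(\xi_A,\eta_A)$. Then $\lambda_j(\eta_A)\ge\xi_A\ge m_i+\eta_A$.

If $\sigma_j\le1$, this gives $\lambda_j(0)\ge m_i$. Since $\sigma_j\ge1/r_j$, the pair is good for $\eta\ge m_j$. Moreover $m_j\le\min(\eta_R,\mu)$, because the side $j$ lies below the height $\eta_R$.

Let $\sigma_j>1$. We have $\lambda_j(0)\ge0$ and $\sigma_j\ge1+1/r_j$, so the pair is good for $\eta\ge\mu$. The side $j$ lies below the height $\eta_A$, so $\eta_A\ge m_j$ and $\lambda_j(\eta_A)\ge m_i+m_j$. As $\eta_A\le\eta_R$, the pair is also good for $\eta\ge\eta_R$.

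(3) Put $s=\lambda_j(N/2)-\lambda_i(N/2)$ and $\delta=|\sigma_i-\sigma_j|$. As $m_i/r_i$ and $m_j/r_j$ are at most $N/4$, it is enough to show $s\ge N/2$. The two lines do not cross inside the strip, so $s\ge\delta N/2$. We may therefore assume $\delta<1$. Let $k$ be an integer nearest to $(\sigma_i+\sigma_j)/2$. Then $|\sigma_i-k|+|\sigma_j-k|\le1$. The polygon lies between the two lines, so its width with respect to $\xi-k\eta$ is at most $s+N/2$. This width is at least $N$.
\end{proof}

\begin{thm}\label{thmkatz}
A simple module is rigid if and only if it is carried to a torsion module by finitely many changes of frame and twists. In that case its index is $2$.
\end{thm}
\begin{proof}
The index is invariant, and it equals $2$ for simple torsion modules. So we assume that no member of the class is torsion, and we prove $\rig\le0$.

For a side $i$ of the polygon of a member, let $h_i$ be the affine function giving the lattice distance from the line of $i$, positive inside the polygon. For every point $O$ we have $\sum_i\ell_ih_i(O)=2\Area(P)$, where $\ell_i$ is the lattice length of $i$. Hence
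\begin{align*}
-\rig=\sum_i\ \sum_{m\text{ on }i}m\,(h_i(O)-m).
\end{align*}
It suffices to find a member and a point $O$ such that each $h_i(O)$ is at least the largest multiplicity on $i$. For non-horizontal sides, $h_i=\pm r_i(\xi-\lambda_i(\eta))$.

Take a member of rank $N$. By mutations we make $0$ a median of $d_1,\dots,d_N$ at every orbit. Then all horizontal multiplicities are at most $N/2$. Let $m$ be the largest multiplicity on a non-horizontal side.

\emph{Case $m\le N/2$.} Every pair $(i,j)$ is good at $N/2$. If $r_i,r_j\ge2$, this is Lemma \ref{lemgood} (3). Otherwise, after a half turn if necessary and a shear, it follows from (1) and (2). So there is a suitable point $O$ on the line $\eta=N/2$.

\emph{Case $m>N/2$.} The side $i$ carrying $m$ has $r_i=1$. After a change of frame we may assume that it is a left side on $\xi=0$. It contains $\{0\}\times I$, where $I=[N-m,m]$. We look for $O=(m,\eta)$ with $\eta\in I$. Every left side $i'$ has $\lambda_{i'}\le0$ on $I$, so $h_{i'}(O)\ge m\ge m_{i'}$. Only the right sides and the horizontal sides remain.

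List the bottom multiplicities as $\gamma_1\ge\gamma_2\ge\cdots$ and the top ones as $N-\gamma_0\ge N-\gamma_{-1}\ge\cdots$, extending both lists by zeros. The sequence $(\gamma_k)_{k\in\Z}$ is non-increasing, equals $N$ for $k\ll0$, and equals $0$ for $k\gg0$. Put $P_0=P$. We obtain $P_1,P_2,\dots$ by successively removing the largest bottom multiplicity, and $P_{-1},P_{-2},\dots$ by successively removing the largest top multiplicity. To remove a zero, we mutate at a new orbit. By Lemma \ref{lemmut}:
\begin{itemize}
\item all $P_k$ have the same left boundary and the same non-horizontal multiplicities;
\item the right boundary of $P_k$ is that of $P_{k-1}$ moved by $\eta-\gamma_k$;
\item the largest bottom and top multiplicities of $P_k$ are $\gamma_{k+1}$ and $N-\gamma_k$.
\end{itemize}
Let $J_k$ be the set of $\eta\in I$ at which $(i,j)$ is good for all right sides $j$ of $P_k$. It is an interval. By Lemma \ref{lemgood} (1) and (2), it contains the point of $I$ nearest to $\eta_R$. If some $J_k$ meets $[\gamma_{k+1},\gamma_k]$, we have found $O$.

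Suppose that this never happens. Then $J_k$ lies below $\gamma_{k+1}$ for $k\ll0$, and above $\gamma_k$ for $k\gg0$. So for some $k$, the number $\gamma_k$ lies strictly above $J_{k-1}$ and strictly below $J_k$. In particular $\gamma_k\in I\setminus J_k$, and some pair $(i,j)$ of $P_k$ is not good at $\gamma_k$. The value $\lambda_j(\gamma_k)$ is the same in $P_{k-1}$, where the slope is $\sigma_j-1$.

This pair is good at a higher point in $P_k$, and at a lower point in $P_{k-1}$. Hence $0<\sigma_j<1$, which gives $r_j\ge2$ and $m_j\le N/2$. On the other hand, Lemma \ref{lemgood} (2) gives $\gamma_k<m_j$ when applied to $P_k$, and $\gamma_k>N-m_j$ when applied to $P_{k-1}$. This is a contradiction.
\end{proof}

\section{Integral solutions}\label{secint}
In this section, we first show that chain integrals solve only rigid equations. Next we realize a change of frame by integrals, without any condition on the parameters. Together with Theorem \ref{thmkatz}, this gives all solutions.

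Let $\I_r\subset\Mer$ be the space of finite sums of chain integrals of length at most $r$, and let $\I=\I_\infty=\bigcup_r\I_r$. We put $\theta_k=(x\,d/dx)^k\theta$. Differentiating $\theta(qx)=-\theta(x)/x$, we get
\begin{align}\label{thetak}
\theta_k(qx)=-x^{-1}\sum_{j=0}^k\binom kj(-1)^{k-j}\theta_j(x).
\end{align}

\begin{lemm}\label{lemI}
\begin{enumerate}
\item The space $\I_r$ is stable under multiplication by $\U$, and under $x\to cx$ and $x\to1/x$.
\item If $g\in\I_r$ has no pole on $|t|=\rho$, then $\oint_{|t|=\rho}\theta(cxt)g(t)\,dt/t\in\I_{r+1}$.
\item If $p\ne0$ is a polynomial and $f\in\Mer$ satisfies $p(T)f=0$, then $f\in\I_1$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1), we rescale or invert the variables $t_i$, using $\theta(1/s)=-\theta(s)/s$. For (2), we move the circle slightly so that it avoids the poles of each summand of $g$, and then rescale $t$.

For (3), consider the residue of $\theta(xt)/(t(t-c)^{k+1})$ at $t=c$. It is a difference of two integrals over circles. It is also a combination of $\theta_0(cx),\dots,\theta_k(cx)$ in which the last coefficient is nonzero. So $\theta_k(cx)\in\I_1$. Put $g_k=\theta_k(x/a)/\theta(x)$. By (\ref{thetak}), $(T-a)^kg_k$ is a nonzero multiple of $g_0$, and $(T-a)g_0=0$. Hence $g_0,\dots,g_{s-1}$ form a basis of $\ker(T-a)^s$ over the pseudo-constants. The kernel of $p(T)$ is a sum of such kernels.
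\end{proof}

Let $\mathcal{R}$ be the set of $f\in\Mer$ such that $\D f$ has finite length and all its composition factors are rigid. It is a $\D$-submodule of $\Mer$.

\begin{prop}\label{propnec}
We have $\I\subset\mathcal{R}$.
\end{prop}
\begin{proof}
We have $1\in\mathcal{R}$. If $f\in\mathcal{R}$ and $u\in\U$, the non-torsion composition factors of $\D(uf)$ are twists of those of $\D f$. So $uf\in\mathcal{R}$ by Lemma \ref{lemmut}. It remains to show that $\mathcal{R}$ is stable under
\begin{align*}
\mathcal{B}g(x)=\oint\theta(xt)g(t)\frac{dt}t .
\end{align*}
Let $\Theta$ be the span of all functions $x^a\theta_k(cx)$ with $a\in\Z$. By (\ref{thetak}), it is a $\D$-module whose finitely generated submodules have composition factors of rank at most one. So $\Theta\subset\mathcal{R}$.

Changing the circle changes $\mathcal{B}g$ by finitely many residues, which lie in $\Theta$. Hence $\mathcal{B}:\Mer\to\Mer/\Theta$ is well defined, and
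\begin{align*}
\mathcal{B}(t^{-1}g)=-xT\,\mathcal{B}g,\qquad \mathcal{B}(g(qt))=T^{-1}\mathcal{B}g .
\end{align*}
Thus $\mathcal{B}$ is a homomorphism up to a change of frame. It follows that $\D\mathcal{B}g$ is an extension of a quotient of $\D g$, taken in another frame, by a finitely generated submodule of $\Theta$. So $g\in\mathcal{R}$ implies $\mathcal{B}g\in\mathcal{R}$.
\end{proof}

The next proposition is the analytic core of the construction. The Mellin transform of a solution may diverge. We regularize it by a polynomial in $T$, and then separate the variables by interpolation of theta functions.

\begin{prop}\label{propstep}
Suppose that $M$ is generated by elements killed by
\begin{align*}
L=\sum_{i=0}^{d}\sum_{j=0}^Na_{ij}x^iT^j,\qquad a_{0,N}\,a_{d,0}\ne0 .
\end{align*}
Put $F=(T^{-1},x)$, and let $0\le r\le\infty$. If all solutions of $M_F$ take values in $\I_r$, then all solutions of $M$ take values in $\I_{r+1}$.
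\end{prop}
\begin{proof}
Let $\varphi$ be a solution of $M$.

\emph{Step 1: decay.} Let $f$ be the value of $\varphi$ on one of finitely many generators, so that $Lf=0$. Since $a_{0,N}\ne0$, for small $|x|$ this equation expresses $f(q^Nx)$ through $f(x),\dots,f(q^{N-1}x)$ with bounded holomorphic coefficients. Since $a_{d,0}\ne0$, for large $|x|$ it expresses $f(x)$ in the same way through $f(qx),\dots,f(q^Nx)$.

So the poles of $f$ lie on finitely many orbits and have bounded order. Choose a product $\vartheta_0$ of functions $\theta(cx)$ such that $\vartheta_0(x)f(q^nx)$ is holomorphic on $\C^*$ for all $n$ and all these $f$. The two recurrences give
\begin{align*}
\vartheta_0(x)f(q^nx)=O(\Gamma^{|n|})
\end{align*}
for some constant $\Gamma$, locally uniformly in $x$.

Write $L=\sum_ix^iL_i(T)$, so that $L_0(T)f\in x\,\C[x,T]f$. By induction on $k$,
\begin{align*}
L_0(q^{-k+1}T)\cdots L_0(q^{-1}T)L_0(T)f\in x^k\,\C[x,T]f .
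\end{align*}
Similarly, using $L_d$, we find a nonzero polynomial in $T$ that sends $f$ into $x^{-k}\C[x^{-1},T]f$. We take the product of the two polynomials, with $k$ large. This shows that for every $\varepsilon>0$ there is a polynomial $p\ne0$ with
\begin{align}\label{decay}
\vartheta_0(x)\,(p(T)f)(q^nx)=O(\varepsilon^{|n|})\qquad(n\to\pm\infty),
\end{align}
locally uniformly in $x$. This property is preserved by sums and by $x^{\pm1},T^{\pm1}$. So it holds for $f=\varphi(g)$ for every $g\in M$.

\emph{Step 2: the transform.} For $g\in M$ and $\varepsilon<|y|<1/\varepsilon$, we put
\begin{align}\label{defh}
h_g(x,y)=\frac1{p(1/y)}\sum_{n\in\Z}\bigl(p(T)\varphi(g)\bigr)(q^nx)\,y^n .
\end{align}
Replacing $p$ by a multiple of it does not change $h_g$. Letting $\varepsilon\to0$, we obtain a meromorphic function on $(\C^*)^2$, linear in $g$. Its poles lie on lines $x=\mathrm{const}$ and $y=\mathrm{const}$. Directly from (\ref{defh}),
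\begin{align}\label{relh}
h_{Tg}=y^{-1}h_g,\qquad h_{xg}(x,y)=x\,h_g(x,qy),\qquad h_g(qx,y)=y^{-1}h_g(x,y).
\end{align}

Let $s$ be the rank of $M_F$. Take solutions $\psi_1,\dots,\psi_s$ of $M_F$, written in the variable $y$, that form a fundamental matrix. The maps $g\mapsto h_g$ and $g\mapsto\psi_k(g)$ both turn $T^{-1}$ into multiplication by $y$. Solving a linear system on a basis, we get unique functions $H_k$, independent of $g$, with
\begin{align*}
h_g(x,y)=\sum_{k=1}^sH_k(x,y)\,\psi_k(g)(y).
\end{align*}
If $s=0$, this says $h_g=0$. By Cramer's rule, the poles of $H_k$ also lie on lines $x=\mathrm{const}$ and $y=\mathrm{const}$. Since $\psi_k(xg)(y)=\psi_k(g)(qy)$, the relations (\ref{relh}) give
\begin{align}\label{relH}
H_k(x,qy)=x^{-1}H_k(x,y),\qquad H_k(qx,y)=y^{-1}H_k(x,y).
\end{align}

\emph{Step 3: separation of variables.} By (\ref{relH}), the poles of $H_k$ in $y$ are $q$-periodic. So there is a product $\vartheta(y)=\prod_{l=1}^\nu\theta(y/b_l)$, with $\nu\ge1$, such that no $G_k=\vartheta(y)H_k$ has a pole along a line $y=\mathrm{const}$. Choose $z_1,\dots,z_\nu$ in distinct orbits, and put $\beta=\prod_l(z_l/b_l)$. We claim that
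\begin{align}\label{interp}
G_k(x,y)=\sum_{l=1}^\nu G_k(x,z_l)\frac{\theta(\beta xy/z_l)}{\theta(\beta x)}\prod_{j\ne l}\frac{\theta(y/z_j)}{\theta(z_l/z_j)} .
\end{align}
Fix a generic $x$. Both sides are holomorphic in $y$, and both are multiplied by $(-y)^{-\nu}x^{-1}\prod_lb_l$ under $y\to qy$. They agree at $z_1,\dots,z_\nu$. A nonzero function with this multiplier has exactly $\nu$ zeros modulo $q^\Z$, and their product is $x^{-1}\prod_l b_l$ modulo $q^\Z$. As $\beta x\notin q^\Z$, the two sides are equal.

By (\ref{relH}), $G_k(x,z_l)$ satisfies a first order equation in $x$, so it lies in $\U\cup\{0\}$. Hence $h_g$ is a finite sum of terms
\begin{align*}
u(x)\,\theta(cxy)\,v(y)\,\psi_k(g)(y),\qquad u,v\in\U .
\end{align*}

\emph{Step 4: inversion.} Fix $g$, and take $p$ satisfying (\ref{decay}) with some $\varepsilon<1$. Choose a circle in $\varepsilon<|y|<1/\varepsilon$ that avoids the poles of all functions $v\,\psi_k(g)$ above. We put
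\begin{align*}
\Phi(x)=\frac1{2\pi i}\oint h_g(x,y)\frac{dy}y .
\end{align*}
By the hypothesis and Lemma \ref{lemI} (1), (2), we have $\Phi\in\I_{r+1}$. By (\ref{relh}) and (\ref{defh}),
\begin{align*}
p(T)\Phi=\frac1{2\pi i}\oint p(1/y)\,h_g(x,y)\frac{dy}y=p(T)\varphi(g).
\end{align*}
Lemma \ref{lemI} (3) gives $\varphi(g)-\Phi\in\I_1$. Therefore $\varphi(g)\in\I_{r+1}$.
\end{proof}

We call $M$ \emph{solvable} if all its solutions take values in $\I$. By Lemma \ref{lemI} (1), this depends only on $M(x)$, and it is unchanged when $M(x)$ is replaced by $M(x)^u$.

\begin{lemm}\label{lemframe}
Solvability does not depend on the frame.
\end{lemm}
\begin{proof}
Let $e$ be the exponent of the first monomial of a frame $F$. By Lemma \ref{lemI} (1), the solvability of $M_F$ depends only on $\pm e$.

Let $L\ne0$ kill a finite set of generators of $M$. Choose primitive vectors $e_1,\dots,e_n,e_{n+1}=e_1$ going once around the origin, with $\det(e_k,e_{k+1})=1$. Any finite set of primitive vectors can be included in such a list. We include the vectors of the two frames to be compared, and both directions of every side of the Newton polygon of $L$.

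In a frame with exponents $(e_k,e_{k+1})$, no side of this polygon is parallel to a vector in the open first quadrant. So the upper left and lower right corners of its bounding rectangle are vertices. After multiplying $L$ on the left by a monomial, we can apply Proposition \ref{propstep}. Thus solvability for $e_{k+1}$ implies solvability for $e_k$. Going around the circle, we see that all these conditions are equivalent.
\end{proof}

\begin{thm}\label{thmint}
We have $\I=\mathcal{R}$. Consequently, for $L\neq0$, all meromorphic solutions of $Lf=0$ lie in $\I$ if and only if every irreducible factor of $L$ is rigid. An irreducible $L$ with one nonzero solution in $\I$ is rigid.
\end{thm}
\begin{proof}
In view of Proposition \ref{propnec}, the equality follows if every $M$ with rigid composition factors is solvable. For simple $M$, this is immediate from Theorem \ref{thmkatz} and Lemma \ref{lemframe}, since a torsion module has no nonzero solution. In general a twist can create new torsion composition factors, and we control them by an induction.

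For a simple module $S$, let $\kappa(S)$ be the least number of twists in a sequence of twists and changes of frame that carries $S$ to a torsion module. By Theorem \ref{thmkatz}, $\kappa(S)<\infty$ exactly when $S$ is rigid. Let $n_K(M)$ be the number of composition factors of $M$ with $\kappa=K$. We order the finitely supported sequences $(n_K)$ by the largest index at which they differ. This is a well-ordering, and we use induction on it. The module $0$ is solvable.

Let $S$ be a simple quotient of $M\neq0$, and put $K=\kappa(S)$. Take a sequence $S=S_0,S_1,\dots,S_K$ such that $S_K$ is torsion in some frame, and $S_k$ arises from $S_{k-1}$ by a change of frame followed by a twist by $u_k$.

We construct modules $M=M_0,M_1,\dots,M_K$ with surjections $M_k\to S_k$. In the frame of the $k$-th step, the preimage of $S_k$ in $M_{k-1}(x)^{u_k}$ spans this space over $\C(x)$. We let $M_k$ be a finitely generated spanning submodule of this preimage. Its image in $S_k$ is nonzero, hence is all of $S_k$.

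Put $M_K'=\ker(M_K\to S_K)$. In the frame where $S_K$ is torsion, $M'_K(x)=M_K(x)$. We now go back along the same steps. In the frame of the $k$-th step, we let $M'_{k-1}$ be any finitely generated spanning submodule of $M'_k(x)^{1/u_k}$. By Lemma \ref{lemframe}, every step preserves solvability in both directions. So $M$ is solvable if $M_0'$ is.

Let $S'$ be a simple module with $K\le\kappa(S')\le\infty$, and apply the same steps to it. At the $k$-th twist it has undergone only $k-1<K$ twists, so it is not torsion. Hence its transforms $S'_k$ are defined. A twist matches the non-torsion composition factors bijectively. Therefore the multiplicity of $S'_k$ in $M_k$ does not depend on $k$, and neither does its multiplicity in $M'_k$. Comparing at $k=K$, we find that $M'_0$ has the same composition factors with $\kappa\ge K$ as $M$, except that one copy of $S$ is missing. So all factors of $M'_0$ are rigid, and $M_0'$ is smaller than $M$ in our order. This completes the induction.

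If all irreducible factors of $L$ are rigid, then $\D/\D L$ is therefore solvable. Conversely, suppose that all solutions lie in $\I$. A fundamental system embeds $(\D/\D L)(x)$ in a finite direct sum of copies of $\I=\mathcal{R}$, so all irreducible factors are rigid. If $L$ is irreducible, a single nonzero solution already gives such an embedding.
\end{proof}

For Fuchsian equations we can bound the number of integrations.

\begin{thm}\label{thmfuchs}
Let $M$ be simple and rigid of rank $N\ge1$, and let $P(M)$ be a rectangle with horizontal and vertical sides, possibly of width $0$. Then all solutions of $M$ take values in $\I_{2N-2}$.
\end{thm}
\begin{proof}
The case $N=1$ is clear. Let $N\ge2$. The width $w$ is then positive, since a simple module of width $0$ is torsion in the frame $F=(T^{-1},x)$ and has height $1$. Let $m_t,m_b,m_l,m_r$ be the largest multiplicities on the top, bottom, left and right sides.

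If $m_t+m_b>N$, these two multiplicities lie in different orbits by (\ref{eqdiv}). Removing both gives a rectangle of the same height and smaller width. So we may assume $m_t+m_b\le N$. Then
\begin{align*}
2wN<\sum m^2\le w(m_t+m_b)+N(m_l+m_r)
\end{align*}
gives $m_l+m_r>w$. We remove $m_l$ and $m_r$ by mutations in the frame $F$. This yields a module $M'$ whose polygon is a rectangle of height $N+w-m_l-m_r<N$. By induction its solutions take values in $\I_{2N-4}$. This also holds if $M'$ is torsion.

By Lemma \ref{lempoly}, each of $M$ and $M'_F$ has a generator killed by an operator with rectangular Newton polygon. We apply Proposition \ref{propstep} to $M'_F$, using the invariance under $x\to1/x$. The solutions of $M'_F$, and hence those of $M_F$, take values in $\I_{2N-3}$. A second application, to $M$, completes the proof.
\end{proof}

\begin{rem}
By Proposition \ref{propE3}, all solutions of $\mathcal{E}_3f=0$ are sums of chain integrals, for all values of the parameters. This includes the case $B/A\in q^\Z$, and cases such as $a_1=a_2=a_3$ in which endpoints in (\ref{FNint}) collide. If $\mathcal{E}_3$ is irreducible, double integrals suffice. For generic parameters, removing the two double points lowers the order to $2+3-4=1$, which accounts for the single step from a first order equation in \cite{FN}.
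\end{rem}

\section{Series solutions}\label{secser}
In this section, we expand the chain integrals. We use Euler's formulas \cite[(1.3.15), (1.3.16)]{GR}:
\begin{align}\label{euler}
(w)_\infty=\sum_{n\ge0}\frac{q^{\binom n2}(-w)^n}{(q)_n}\quad(w\in\C),\qquad \frac1{(w)_\infty}=\sum_{n\ge0}\frac{w^n}{(q)_n}\quad(|w|<1).
\end{align}

\begin{thm}\label{thmser}
If every irreducible factor of $L$ is rigid, then every meromorphic solution of $Lf=0$ is a finite sum of functions {\rm(\ref{series})}, in which the series converge absolutely for all $x\in\C^*$.
\end{thm}
\begin{proof}
By Theorem \ref{thmint}, it is enough to treat one chain integral (\ref{chain}). If $r=0$, we take the constraints $n_1=n_2=0$. Let $r\ge1$. For $i\ge1$, write $u_i$ as a monomial times a product of factors $(w)_\infty^{\pm1}$ with $w=ct_i^{\pm1}$. We move the circles slightly, so that no $|q^kw|$ with $k\in\Z$ equals $1$ on them.

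If a factor in the denominator has $|w|>1$, we use
\begin{align*}
\frac1{(w)_\infty}=-\frac{(q/w)_\infty}{w\,(1/w)_\infty(qw)_\infty}.
\end{align*}
After finitely many such replacements, $|w|<1$ in every denominator. We write each theta function of the kernel as a product of two Pochhammer symbols, and expand all factors by (\ref{euler}). The expansions converge absolutely and uniformly on the torus, for every $x\in\C^*$. Termwise integration keeps the terms of degree $0$ in each $t_i$, which is a linear system $Cn=v$. The variable $x$ enters the integrand only through $(xt_1)_\infty(q/(xt_1))_\infty$, which gives the factor $x^{n_1-n_2}$.
\end{proof}

\begin{rem}\label{remjackson}
Put $t=q^n$ and $c=q^\alpha$. For $n\in\Z$ we have
\begin{align*}
\frac1{(q)_n}=\frac{(qt)_\infty}{(q)_\infty},\qquad q^{\binom n2}=\frac{\theta(-1)}{\theta(-t)},\qquad c^n=t^\alpha,\qquad x^n=\frac{\theta(-x)\theta(-t)}{\theta(-1)\theta(-xt)} .
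\end{align*}
The first expression vanishes for $n<0$. So (\ref{series}) is a convergent multiple Jackson integral, over the affine lattice $Cn=v$, of a product of powers and $q$-Pochhammer symbols.
\end{rem}

\section{Summary and discussion}\label{secsum}
We characterized the linear $q$-difference equations that are solved by chain integrals: they are exactly those whose irreducible factors are rigid. In section \ref{seceq}, we reduced a rigid equation by changes of frame and gauge transformations. In section \ref{secint}, we realized these operations on the whole solution space and proved the converse. In section \ref{secser}, we obtained series solutions. This gives an answer to the question on a $q$-analog of Katz's theory in \cite{FN}, for equations of any order and any Newton polygon.

We close with three questions that are not settled here.
\begin{itemize}
\item[(1)] The Pochhammer factors in our integrands come from the reduction. The accompanying theta quotients come from (\ref{interp}), and we have no closed formula for them. Such a formula should lead to connection formulas extending \cite{FN2}.
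\item[(2)] We do not claim that the bound $2N-2$ is optimal for other kinds of kernels. The integral (\ref{FNint}) suggests that $N-1$ integrations suffice in the Fuchsian case if the kernel $(Axt)_\infty/(Bxt)_\infty$ is allowed.
\item[(3)] By Proposition \ref{propnec}, an irreducible equation of index at most $0$ has no nonzero solution in $\I$. It would be interesting to know which of these equations are solved by integrals whose variables are coupled along a graph other than a chain.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AN} S. Adachi and T. Nobukawa, $q$-middle Laplace transform and its applications, arXiv:2610.29490.
\bibitem{Ara} Y. Arai, On $q$-middle convolution and generalized $q$-hypergeometric equation, arXiv:2610.38286.
\bibitem{AT1} Y. Arai and K. Takemura, On $q$-middle convolution and $q$-hypergeometric equations, SIGMA 19 (2023), 037.
\bibitem{AT2} Y. Arai and K. Takemura, Reformulation of $q$-middle convolution and applications, arXiv:2503.11214.
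\bibitem{Ari} D. Arinkin, Rigid irregular connections on $\mathbb{P}^1$, Compos. Math. 146 (2010), 1323--1338.
\bibitem{CFP} A. Corti, M. Filip and A. Petracci, Mirror symmetry and smoothing Gorenstein toric affine 3-folds, arXiv:2006.16885.
\bibitem{FN} T. Fujii and T. Nobukawa, Hypergeometric solutions for variants of the $q$-hypergeometric equation, arXiv:2207.12777.
\bibitem{FN2} T. Fujii and T. Nobukawa, Connection formula for the Jackson integral of Riemann-Papperitz type, arXiv:2404.00969.
\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.
\bibitem{HMST} N. Hatano, R. Matsunawa, T. Sato and K. Takemura, Variants of $q$-hypergeometric equation, arXiv:1910.12560.
\bibitem{HC} M. Herrad\'on Cueto, The local information of difference equations, arXiv:1803.08611.
\bibitem{Ka} N. M. Katz, Rigid Local Systems, Ann. of Math. Stud. 139, Princeton University Press, 1996.
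\bibitem{MY} S. Moriyama and Y. Yamada, Quantum representation of affine Weyl groups and related quantum curves, SIGMA 17 (2021), 076.
\bibitem{No} T. Nobukawa, Jackson integral representation for a multiple $q$-hypergeometric series and an extension of the $q$-Riemann-Papperitz system, arXiv:2402.14358.
\bibitem{Pr} C. Praagman, Fundamental solutions for meromorphic linear difference equations in the complex plane, and related problems, J. Reine Angew. Math. 369 (1986), 101--109.
\bibitem{PR} M. van der Put and M. Reversat, Galois theory of $q$-difference equations, arXiv:math/0507098.
\bibitem{R1} E. M. Rains, The noncommutative geometry of elliptic difference equations, arXiv:1607.08876.
\bibitem{R2} E. M. Rains, The (noncommutative) geometry of difference equations, arXiv:2504.16187.
\bibitem{RSZ} J.-P. Ramis, J. Sauloy and C. Zhang, Local analytic classification of $q$-difference equations, Ast\'erisque 355 (2013).
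\bibitem{RS} J. Roques and J. Sauloy, Euler characteristics and $q$-difference equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019).
\bibitem{Sa} C. Sabbah, Syst\`emes holonomes d'\'equations aux $q$-diff\'erences, in: $D$-modules and Microlocal Geometry (Lisbon, 1990), de Gruyter, 1993, 125--147.
\bibitem{SY} H. Sakai and M. Yamaguchi, Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, Int. Math. Res. Not. (2017); arXiv:1410.3674.
\end{thebibliography}
\end{document}
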